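\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\gm}[1]{\widehat{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{^{-1}}
\newcommand{\actson}{\curvearrowright}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{A short proof of the structure theorem for actions of finitely
generated groups on $\R$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Guirardel's structure theorem: a
finitely generated group acting on an $\R$-tree with the ascending chain
condition splits over the stabilizer of an unstable arc or of a tripod, unless
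the tree is made of simplicial, axial and orbifold pieces. The proof includes
the relative case. It also shows that the two further hypotheses on
stabilizers of unstable arcs in the original statement can be dropped.

The method is to study the minimal closed invariant sets in the space of germs
of arcs, one at a time.
\end{abstract}

Much of the usefulness of $\R$-trees in group theory comes from theorems which
turn an action into a splitting. The prototype is Rips' classification of the
finitely generated groups which act freely (see \cite{GLP,BF95}). Rips and
Sela for finitely presented groups \cite{RS}, and Sela for finitely generated
ones \cite{Sela}, went on to describe the action itself, as an assembly of
simplicial trees, lines, and trees dual to foliated $2$-orbifolds. Guirardel
\cite{Gui08} corrected the stability hypothesis in these statements and proved
the general version which has become the standard reference. This paper gives
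a short proof of his theorem from first principles.

Write $G(X)$ for the pointwise stabilizer of a subset $X$ of the tree. An arc
is \emph{unstable} if some subarc has a strictly larger stabilizer. The
\emph{ascending chain condition} asks that $G(I_n)$ be eventually constant
whenever $I_1\supset I_2\supset\cdots$ are arcs whose lengths tend to $0$. The
remaining terms are recalled in Section~\ref{sec_prelim}.

\begin{mainthm}
Let $(G,\calh)$ be a finitely generated pair acting minimally on an $\R$-tree
$T$, with the ascending chain condition. Then at least one of the following
holds.
\begin{enumerate}
\item $(G,\calh)$ splits over the stabilizer of an unstable arc.
\item $(G,\calh)$ splits over the stabilizer $N$ of an infinite tripod, and the
normalizer of $N$ contains a non-abelian free group generated by two
hyperbolic elements with disjoint axes.
\item $T$ splits as a graph of actions in which every vertex action
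$G_v\actson Y_v$, with kernel $N_v$, has one of three types:
\begin{itemize}
\item simplicial;
\item Seifert: $G_v/N_v\actson Y_v$ is dual to an arational measured foliation
on a compact $2$-orbifold, possibly with boundary;
\item axial: $Y_v$ is a line, and $G_v/N_v$ is finitely generated and has dense
orbits.
\end{itemize}
\end{enumerate}
\end{mainthm}

This is the conclusion of \cite[Theorem 5.1]{Gui08}. That theorem also assumes,
for the unstable arcs $J$ contained in a finite spanning family of arcs, that
$G(J)$ is finitely generated and is not conjugate to a proper subgroup of
itself. We need neither assumption.

The proof in \cite{Gui08} is, to our knowledge, the only one in the literature,
and its techniques remain in current use (see for instance \cite{Fio}). It
approximates $T$ by geometric actions of a sequence of groups converging to
$G$ \cite{LP}, and uses an extension of Scott's Lemma \cite{Scott} to pass
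splittings to the limit. This leads to a reduction to Sela's theorem for trivial
arc stabilizers. Sela's theorem is in turn derived from a second approximation
argument, the Rips machine, and a finiteness theorem of Levitt on pseudogroups
\cite{Lev}. We quote none of these results, and no sequence of groups or of
trees appears below. We use only Bass--Serre theory, elementary facts on
isometries of trees, and the description of graphs of actions by transverse
coverings.

\medskip

Our proof takes place in the space $\gm T$ of germs of arcs of $T$, on which $G$
acts cocompactly. Let $Z$ be a minimal closed invariant subset. The ascending
chain condition is used to show that stabilizers are locally constant on $Z$,
\emph{even if no germ of $Z$ lies in a stable arc}. This is what allows the
stable and the unstable parts of $T$ to be treated together. There are then
two cases.

If every finite system of partial isometries has finite orbits on $Z$, we
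consider graphs with an action of $G$ which resolve $Z$, and we show that one of
least complexity is a tree. So $G$ splits. Otherwise, $Z$ contains all the germs
of a stable arc $I$. Unless $I$ lies in an axial component, a maximal spanning
forest gives independent generators for the whole pseudogroup induced by $G$
on $I$, and comparing lengths shows that there are finitely many of them.
Pruning the forest then produces an orbifold or a splitting.

Several ingredients are adapted from earlier work. Folding goes back to
\cite{Sta,BF91,Dun}, and our complexity combines the two quantities which
Guirardel follows in \cite[Section 2]{Gui08}. Lemma~\ref{lem_imanishi} is a
form of Imanishi's theorem \cite{Ima,GLP}. For finite systems, the existence of
independent generators is Gaboriau's theorem \cite{Gab}. Our construction
uses the narrowing of domains of \cite{Lev,GLP}, and the usual rule for
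extremal spanning forests of infinite graphs \cite{LPS}. The commutator
argument, the length count and pruning belong to Rips theory \cite{GLP,BF95}.
The duality in Lemma~\ref{lem_dual} is in the spirit of \cite{LP}, and the
splitting of thin components is known from \cite{BF95,Gui98}. The treatment of
maximal stable subtrees in the last step follows \cite[Section 4]{Gui08}. What
we believe to be new is the localization to minimal sets of germs, and the use
of the forest to obtain finite generation and independence at the same time.

Section~\ref{sec_prelim} introduces germs and minimal sets.
Section~\ref{sec_fold} deals with the case of finite orbits. The other case is
analysed dynamically in Section~\ref{sec_dyn} and geometrically in
Section~\ref{sec_geom}. The Main Theorem is deduced in
Section~\ref{sec_proof}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Basic vocabulary}

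An \emph{arc} is a non-degenerate segment $J$; its length is $|J|$. A
\emph{finite tree} is the convex hull of a finite set. An \emph{infinite
tripod} consists of three rays which pairwise meet exactly in their common
origin. The setwise stabilizer of $X$ is denoted by $G_X$. A non-degenerate
subtree $Y$ is \emph{stable} if $G(J)=G(Y)$ for all arcs $J\subset Y$. An action
is \emph{minimal} if there is no proper invariant subtree.

A \emph{finitely generated pair} $(G,\calh)$ is a group with a finite, possibly
empty, family of subgroups which together with a finite set generate $G$. In an
action of the pair, each $H\in\calh$ is required to fix a point. The pair
\emph{splits over $A$} if it acts on a simplicial tree with no inversion, no
global fixed point, finitely many orbits of edges, and edge stabilizers
conjugate to $A$. Equivalently, $G$ is a non-trivial amalgam or an HNN extension
over $A$, with each $H\in\calh$ conjugate into a vertex group \cite{Serre}.

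Our orbifolds have cone points but no mirrors, and measured foliations are
tangent to the boundary. A foliation is \emph{arational} if the interior contains no
closed leaf and no leaf segment joining two singular points, distinct or not;
cone points count as singular. The \emph{dual} action is that of the orbifold
fundamental group on the leaf space of the universal cover, metrized by the
transverse measure.

We use the following standard facts \cite{CM,Chi}. An elliptic isometry $g$
fixes the midpoint of every segment $[x,gx]$. An isometry $h$ which shifts an
arc $J$ along a larger arc by a distance $0<\tau<|J|$ is hyperbolic, with
translation length $\tau$ and axis containing $J\cup hJ$. Two elliptic
isometries with no common fixed point have a hyperbolic product. Two hyperbolic
isometries with disjoint axes generate a free group of rank two.

\emph{From now on, $(G,\calh)\actson T$ is as in the Main Theorem, and $T$ is
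not a point.}

\subsection{Germs and systems}

A \emph{germ} is a class of isometric embeddings $\eta:[0,\eps]\to T$, $\eps>0$,
two of them being identified if they agree near $0$. Its \emph{base point} is
$\eta(0)$, and the arcs $\eta([0,\eps])$ \emph{represent} it. An element of its
stabilizer $G(\eta)$ fixes some arc representing $\eta$. For $X\subset T$, let
$\gm X$ be the set of germs represented by an arc in $X$. Thus a non-degenerate
subtree is stable if and only if all its germs have the same stabilizer.

The sets $\gm J$, for $J$ an arc, form a basis of a Hausdorff topology on
$\gm T$, and they are compact. Indeed, if a representing subarc of $J$ is chosen
for each germ of $\gm J$, then every point of $J$ has a neighbourhood made of at
most two chosen arcs. So finitely many chosen arcs cover $J$, and their germs
cover $\gm J$. The compact open subsets of $\gm T$ are therefore the sets
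$\gm D$, where $D$ is a finite union of arcs.

\begin{dfn}
Let $D$ be a finite union of arcs. A \emph{system} on $D$ is a family
$\Psi=(g_k,A_k)_k$, where $g_k\in G$, and $A_k$ and $g_kA_k$ are arcs in $D$,
called \emph{bases}. We put $\|\Psi\|=\sum_k|A_k|$.

The \emph{graph} of $\Psi$ has vertex set $\gm D$, and an edge $(k,\eta)$ with
label $k$ from $\eta$ to $g_k\eta$ for each $\eta\in\gm{A_k}$. Its components
are the \emph{orbits} of $\Psi$. The system is \emph{full} if any two germs of
$\gm D$ in the same $G$-orbit are in the same orbit of $\Psi$.
\end{dfn}

For $F\subset G$ and an arc $I$, we write $F|I$ for the system of pairs
$(g,I\cap g\m I)$, $g\in F$, omitting those for which the intersection is not an
arc.

Finite orbits of a finite system \emph{persist}, in the following sense.
Represent all germs of such an orbit by arcs of the same small length. These
arcs have no germ in common, each is either contained in a given base or shares
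no germ with it, and the edges of the orbit map them onto one another. So the
orbit of every germ in these arcs is a parallel copy of the original labelled
graph. Finite edge paths persist in the same way, in any system.

\subsection{Transverse coverings and frames}

A \emph{transverse covering} is a $G$-invariant family $\caly$ of
non-degenerate subtrees such that the sets $\gm Y$, $Y\in\caly$, partition
$\gm T$. Two members then share at most one point, and by compactness every arc
is covered by finitely many members. Members are also closed: if
$[y,z)\subset Y$, the member containing the germ of $[z,y]$ at $z$ shares an arc
with $Y$, so it is $Y$. These three properties form the usual definition. They
imply that $T$ splits as a graph of actions whose non-degenerate vertex actions
are the $G_Y\actson Y$, $Y\in\caly$ \cite[Lemma 4.7]{Gui04}.

The \emph{skeleton} of $\caly$ is the bipartite graph joining each $Y\in\caly$
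to each of its points. It is connected, and it is a tree because a reduced path
$x_0,Y_1,x_1,Y_2,\dots$ gives a geodesic $[x_0,x_1]\cup[x_1,x_2]\cup\cdots$ in
$T$.

Finite generation enters only through the following notion. A \emph{frame} is a
finite family of arcs such that the abstract graph whose edges are their
translates, and whose vertices are the endpoints of these translates, is
connected and has, for each $H\in\calh$, a vertex fixed by $H$. To get a frame,
choose $x\in T$ and take the non-degenerate segments among the $[x,sx]$ and the
$[x,x_H]$, where $s$ runs over a finite generating set of the pair and $x_H$ is
fixed by $H\in\calh$. Subdividing the arcs of a frame gives a frame. By
minimality the translates of a frame cover $T$, and by connectedness every arc is
covered by finitely many of them. In particular $G$ acts cocompactly on
$\gm T$.

\begin{lem}\label{lem_fg}
Let $Y$ be a member of a transverse covering. If $G_Y$ acts trivially on $Y$,
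then $Y$ is a finite tree. If $Y$ is a line, the image of $G_Y$ in $\Isom(Y)$ is
finitely generated.
\end{lem}

\begin{proof}
Subdivide a frame so that each of its arcs lies in a member of the covering. The
translates lying in $Y$ cover $Y$ and fall into finitely many $G_Y$-orbits. This
gives the first assertion. These translates form a connected graph, because the
projection $T\to Y$ maps every other translate to a point. If $Y$ is a line, the
image of $G_Y$ acts on this graph with finite vertex stabilizers and finite
quotient, so it is finitely generated.
\end{proof}

\subsection{Minimal sets}

A \emph{minimal set} is a minimal non-empty closed $G$-invariant subset
$Z\subset\gm T$. By cocompactness and Zorn's Lemma, every non-empty closed
invariant set contains one. If an open set meets $Z$, its translates cover $Z$.
Say that an arc $I$ is \emph{adapted} to $Z$ if $Z\cap\gm I\neq\emptyset$ and
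$G(\eta)=G(I)$ for all $\eta\in Z\cap\gm I$.

\begin{lem}\label{lem_adapted}
Let $Z$ be a minimal set. Adapted arcs exist, and their stabilizers are all
conjugate. Every arc can be subdivided into arcs which are adapted or contain no
germ of $Z$.
\end{lem}

\begin{proof}
Suppose that no arc is adapted, and let $I_1$ be an arc containing a germ of $Z$.
Some $g\notin G(I_1)$ fixes a germ $\eta\in Z\cap\gm{I_1}$, hence fixes an arc
$I_2\subset I_1$ representing $\eta$ with $|I_2|\le|I_1|/2$. Repeating this
contradicts the ascending chain condition. So there is an adapted arc $I$. The
other assertions follow because $Z$ is closed, the translates of $\gm I$ cover
$Z$, and any subarc of $I$ containing a germ of $Z$ is adapted.
\end{proof}

\begin{dfn}
A minimal set $Z$ is \emph{approximately finite} if, for every finite system on
any $D$, all germs of $Z\cap\gm D$ have finite orbits.
\end{dfn}

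\section{Getting a splitting from finite orbits}\label{sec_fold}

\begin{thm}\label{thm_af}
If a minimal set $Z$ is approximately finite, then $(G,\calh)$ splits over the
stabilizer of an arc adapted to $Z$.
\end{thm}

\subsection{Collapsing the complement of $Z$}

For $x,y\in T$, put $Z[x,y]=Z\cap\gm{[x,y]}$. Then $Z[x,z]$ is the symmetric
difference of $Z[x,y]$ and $Z[y,z]$. So the condition $Z[x,y]=\emptyset$ is an
equivalence relation, whose classes are subtrees. Let $P$ be the set of classes.
The set $Z[a,b]$ is well defined for $a,b\in P$, and $b$ is determined by $a$ and
$Z[a,b]$. Say that $c\ne a,b$ is \emph{between} $a$ and $b$ if
$Z[a,b]=Z[a,c]\sqcup Z[c,b]$.

Order the germs of $[x,y]$ by their base points, from $x$ to $y$; at a given
base point, the germ pointing to $x$ comes first. Distinct germs are separated by
a point of $[x,y]$, and by compactness every non-empty closed set of germs has a
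first and a last element. The order induced on $Z[a,b]$ does not depend on the
choice of $x\in a$ and $y\in b$, since changing them only alters end segments
containing no germ of $Z$.

\begin{lem}\label{lem_classes}
Let $a\ne b$ in $P$. An element $g\in G$ fixing $a$ and $b$ fixes a germ of
$Z[a,b]$. An element exchanging $a$ and $b$ fixes a class between them.
\end{lem}

\begin{proof}
In the first case, $g$ fixes the first germ of $Z[a,b]$. In the second, $g^2$
fixes a germ, so $g$ is elliptic. Take the class of the midpoint of $[x,gx]$, for
$x\in a$.
\end{proof}

\subsection{Resolutions and folds}

\begin{dfn}
A \emph{resolution} of $Z$ is a connected graph $\Gamma$ on which $(G,\calh)$
acts without inversion and with finitely many orbits of edges, together with an
equivariant map $f:V(\Gamma)\to P$ such that, for every edge $e=uv$, the set
$Z_e=Z[f(u),f(v)]$ is non-empty and $G(\eta)=G_e$ for all $\eta\in Z_e$.
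\end{dfn}

Resolutions exist. Indeed, subdivide a frame as in Lemma~\ref{lem_adapted}, and
take as vertices the classes in $P$ of the endpoints of its translates. For each
adapted arc $J=[x,y]$ of the frame and each coset $gG(J)$, put an edge from the
class of $gx$ to the class of $gy$.

Call a vertex $v$ \emph{plain} if $G_e=G_v$ for all edges $e$ incident on $v$.
The \emph{complexity} of $\Gamma$ is
\[
2\,b_1(\Gamma/G)+\#\{\text{orbits of vertices which are not plain}\},
\]
where $b_1$ is the first Betti number. A resolution of least complexity is
\emph{optimal}. We shall prove that an optimal resolution is a tree, using two
operations.

\emph{Subdivision.} Let $e=uv$ be an edge and let $c$ be between $f(u)$ and
$f(v)$. The group $G_e$ fixes $f(u)$ and $Z[f(u),c]$, hence fixes $c$. So we can
subdivide the orbit of $e$ equivariantly, the new vertex on $e$ being mapped to
$c$. The new vertices are plain, and the complexity is unchanged.

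\emph{Folding.} Let $e_1=uv_1$ and $e_2=uv_2$ be edges with $f(v_1)=f(v_2)$, in
distinct orbits as unoriented edges. They have the same stabilizer, since
$Z_{e_1}=Z_{e_2}$. Identifying $ge_1$ with $ge_2$ for all $g\in G$ therefore does
not change edge stabilizers, and gives a resolution $\Gamma'$.

\begin{lem}\label{lem_fold}
Let $e_1=uv_1$ and $e_2=uv_2$ be distinct edges of an optimal resolution
$\Gamma$, with $f(v_1)=f(v_2)$. Then they lie in distinct orbits, the folded
resolution $\Gamma'$ is optimal, and $\Gamma\to\Gamma'$ is $\pi_1$-injective.
\end{lem}

\begin{proof}
Suppose first that the edges are in distinct orbits, and let $A$ be their
stabilizer. The fold removes one orbit of edges, and does not affect plainness
outside the orbits of $v_1$ and $v_2$. If $v_1$ and $v_2$ were in the same orbit,
$b_1$ would drop by one and at most one orbit would cease to be plain,
contradicting optimality. So they are in distinct orbits, and $b_1$ is unchanged.
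As these two orbits merge, optimality forces one of the two vertices, say $v_1$,
to be plain.

Thus $G_{v_1}=A\subset G_{v_2}$, and each vertex of $Gv_1$ occurs in exactly one
of the pairs $\{gv_1,gv_2\}$, $gA\in G/A$. In other words, these pairs are the
edges of a disjoint union of stars centred on $Gv_2$. The image of $v_2$ in
$\Gamma'$ therefore has stabilizer $G_{v_2}$, and it is plain if $v_2$ is. So
$\Gamma'$ is optimal. Moreover, if we identify the pairs $ge_1,ge_2$ one at a
time, in any order, the two terminal vertices are distinct at each step, so each
step is a homotopy equivalence. A null-homotopy in $\Gamma'$ uses only finitely
many of these identifications, whence $\pi_1$-injectivity.

It remains to show that the orbits are distinct. If $e_2=ge_1$ as oriented edges,
then $g$ fixes a germ of $Z_{e_1}$ by Lemma~\ref{lem_classes}, so $g\in G_{e_1}$
and $e_1=e_2$. If $e_2$ is the reverse of $ge_1$, then $g$ exchanges $f(u)$ and
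$f(v_1)$, so it fixes a class $c$ between them. Subdivide $e_1$ by a vertex $w$
mapped to $c$. The edges from $u$ to $w$ and from $u$ to $gw$ are now in distinct
orbits and can be folded. Their terminal vertices are in the same orbit, which
was excluded above.
\end{proof}

\subsection{Proof of Theorem \ref{thm_af}}

Let $\Gamma$ be an optimal resolution. Its edge stabilizers are conjugate to the
stabilizer of an adapted arc. No vertex is fixed by $G$, as its image under $f$
would be a proper invariant subtree of $T$. So it suffices to show that every
closed edge path $\gamma=e_1\cdots e_n$ in $\Gamma$ is null-homotopic.

We first subdivide $\Gamma$ so that $f$ maps $\gamma$ to an edge path in a
simplicial tree. Choose points $x_0,\dots,x_n=x_0$ in the classes of the
successive vertices of $\gamma$. Let $J_i=[x_{i-1},x_i]$, and triangulate the
finite tree $K=\bigcup J_i$ so that the $x_i$ are vertices. Whenever $e_i$ and
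$e_j$ are in the same orbit as unoriented edges, choose $g_{ij}\in G$ sending
$e_i$ to $e_j$. It induces a monotone bijection $Z_{e_i}\to Z_{e_j}$, which does
not depend on the choice. Consider the finite system
$(g_{ij},J_i\cap g_{ij}\m J_j)$ on $K$. The germs of $Z$ in the two bases of
$g_{ij}$ are exactly those of $Z_{e_i}$ and $Z_{e_j}$.

The \emph{itinerary} of a germ $\eta\in Z\cap\gm K$ records, for each word in the
labels and their inverses, whether it can be read along a path starting at
$\eta$, and if so which edge of $K$ contains the final germ. A \emph{piece} is
the set of germs with a given itinerary. Orbits in $Z\cap\gm K$ are finite and
persist, so pieces are open in $Z$. By compactness, there are finitely many
pieces and they are closed. Each piece lies in one edge of $K$, and it is an
interval among the germs of $Z$ in this edge: by induction on the length of a
word, a germ lying between two germs with the same itinerary stays between them.
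Finally, each $Z_{e_i}$ is a union of pieces, which $g_{ij}$ maps onto the
pieces of $Z_{e_j}$.

Subdivide $K$ at points separating consecutive pieces, and collapse the edges
containing no germ of $Z$. This gives a finite simplicial tree $K'$ whose
vertices are elements of $P$ and whose edges correspond to the pieces. Since the
$g_{ij}$ respect pieces, we can subdivide $\Gamma$ equivariantly so that each
$e_i$ is cut into one edge for each piece of $Z_{e_i}$. The resolution remains
optimal, and $f$ now maps $\gamma$ to a closed edge path in $K'$.

We conclude by induction on length that any closed path in an optimal resolution
which maps to an edge path of $K'$ is null-homotopic. If its length is positive,
its image backtracks, so it has consecutive vertices $v_1,u,v_2$ with
$f(v_1)=f(v_2)$. If the two edges involved are equal, cancel them. Otherwise,
fold them and then cancel them. The shorter path is null-homotopic by induction,
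and so is the original one by Lemma~\ref{lem_fold}. \qed

\section{Dynamics on a stable arc}\label{sec_dyn}

Let $\Psi$ be a finite system on an arc $I$ whose orbits are infinite trees. We
\emph{prune} it as follows. Put $D_0=I$, and let $\gm{D_{n+1}}$ be the set of
vertices of valence at least $2$ in the subgraph spanned by $\gm{D_n}$. Valence
is locally constant, so this defines a decreasing sequence of finite unions of
arcs $D_n$. The subgraph spanned by $\gm{D_n}$ is the graph of a finite system
$\Psi_n$ on $D_n$, and it meets each orbit of $\Psi$ in an infinite subtree. In
particular, $\Psi_n$ is full if $\Psi$ is.

\begin{thm}\label{thm_dyn}
Let $Z$ be a minimal set which is not approximately finite. There is a stable arc
$I$ with $\gm I\subset Z$, and one of the following holds.
\begin{itemize}
\item Axial case: there is a line $L$, on which $G_L$ has dense orbits, such that
the translates of $\gm L$ partition $Z$.
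\item Surface case: there is a full finite system on some non-empty $D\subset I$
whose orbits are bi-infinite lines.
\item Thin case: there is a full finite system on $I$ whose orbits are infinite
trees, and for which $\bigcap_n\gm{D_n}$ has empty interior.
\end{itemize}
\end{thm}

\subsection{Infinite orbits fill an arc}

\begin{lem}\label{lem_imanishi}
There are a stable arc $I$ with $\gm I\subset Z$, and a finite set $F\subset G$,
such that all orbits of $F|I$ are infinite.
\end{lem}

\begin{proof}
Let $I$ be any adapted arc. By assumption, some finite system $(g_k,A_k)$ on some
$D$ has an infinite orbit in $Z$. Choose a finite set $S\subset G$ such that
every $\eta\in Z\cap\gm D$ is sent into $\gm I$ by some $s_\eta\in S$. Let $F$ be
a finite symmetric set containing all $s'g_ks\m$ with $s,s'\in S$. The map
$\eta\mapsto s_\eta\eta$ is finite-to-one and sends orbits into orbits of $F|I$.
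So the set $C$ of germs of $Z\cap\gm I$ with infinite orbit under $F|I$ is
non-empty. It is closed by persistence.

We claim that $C\supset\gm J$ for some arc $J$. If not, the set $B$ of base
points of germs of $C$ is infinite, compact, and has empty interior. So
$I\setminus B$ has infinitely many components, which we call gaps. Only finitely
many gaps have an endpoint of $I$ or of a base in their closure. Let $\ell$ be
the length of a gap shorter than all of those. If the closure of a gap $U$ of
length $\ell$ meets a base $I\cap g\m I$, it lies in the interior of this base,
and $gU$ is again a gap of length $\ell$. So the germs of $I$ based at the
endpoints of the gaps of length $\ell$ form a finite union of orbits. This finite
set meets $C$, a contradiction.

The arc $J$ is adapted and $\gm J\subset Z$, so it is stable. We could therefore
have started with a stable arc $I$ such that $\gm I\subset Z$. It then suffices
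to add to $F$ finitely many elements sending every germ of $\gm I$ into $\gm J$.
\end{proof}

We fix such $I$ and $F$, and put $N=G(I)$. Two elements which agree on a subarc
of $I$ agree on $I$, and any $g$ such that $I\cap g\m I$ is an arc normalizes
$N$. Let $\Phi$ be the set of partial isometries of $I$ obtained by restricting
such an element $g\notin N$ to $I\cap g\m I$.

\subsection{The axial case}

\begin{lem}
If, for some $\eps>0$, infinitely many elements of $\Phi$ have a domain of length
at least $\eps$, then the axial case holds.
\end{lem}

\begin{proof}
Say that $h\in G$ \emph{slides} an arc $J$ if it is hyperbolic, its axis contains
$J$, and its translation length is less than $|J|/4$. Two elements $h,h'$ which
slide the same stable arc $J$ have the same axis. Indeed, $h$ normalizes $G(J)$,
so $G(J)$ fixes the axis $L=\bigcup_n h^nJ$ of $h$. The commutator
$h'hh'^{-1}h\m$ fixes an arc around the midpoint of $J$, so it lies in $G(J)$.
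Hence $h'hh'^{-1}$ agrees with $h$ on $L$, and $h'L=L$.

By hypothesis, there is an arc $J\subset I$ on which elements of $G$ induce
infinitely many distinct embeddings $J\to I$. Among them we find pairs $g,g'$
with the same orientation which are arbitrarily close. The elements $h=g\m g'$
slide $J$, with arbitrarily small translation lengths. Their common axis $L$ is
stable, $G_L$ has dense orbits on it, and $G\gm L=G\gm J=Z$. If $gL\cap L$
contains an arc, then $h$ and $ghg\m$ both slide this arc when the translation
length of $h$ is small enough, so $gL=L$.
\end{proof}

\subsection{A maximal spanning forest}

In the rest of this section we assume that, \emph{for each $\eps>0$, only
finitely many elements of $\Phi$ have a domain of length at least $\eps$}.

\begin{lem}\label{lem_forest}
There is a full system $\Psi$ on $I$, possibly infinite, whose graph is a forest
and which satisfies $\|\Psi\|\le|I|$.
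\end{lem}

\begin{proof}
Cut the domain of each element of $\Phi$ at its midpoint, and number all the
halves by positive integers. This gives a full system $\Theta=(g_k,[m_k,b_k])$,
where $m_k$ is the midpoint and $b_k$ an endpoint of $I\cap g_k\m I$.

Let $\Theta_\eps$ be the system obtained by keeping only the points of
$[m_k,b_k]$ at distance at least $\eps$ from $b_k$. It is a finite system, and
\emph{its orbits are finite}. Indeed, each step of a path in its graph is given
by an element of $\Phi$ defined on the whole arc of length $2\eps$ centred at the
current base point. The composition is therefore the identity or the restriction
of an element of $\Phi$ whose domain has length at least $2\eps$, and there are
finitely many of these.

The \emph{weight} of an edge $(k,\eta)$ of $\Theta$ is the function
$t\mapsto d(\eta(t),b_k)$, for small $t>0$. It has the form $r\pm t$, and we call
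$r$ the \emph{depth} of the edge. The weight is also the distance from $\eta(t)$
to the boundary of $I\cap g_k\m I$, and from $g_k\eta(t)$ to the boundary of
$g_kI\cap I$. Declare $e'>e$ if $e'$ has larger weight, or the same weight and a
smaller label. This is a total order on edges. An edge is \emph{redundant} if its
endpoints are joined by a path of larger edges.

\smallskip
\emph{Step 1: the non-redundant edges form a forest with the same components as
the graph of $\Theta$.} They form a forest because the smallest edge of an
embedded cycle is redundant. Suppose that an edge $e_1$ joins two components of
this forest. It is redundant, and a path of larger edges joining its endpoints
contains an edge $e_2$ which again joins two components. We get in this way an
infinite sequence $e_1<e_2<\cdots$. Labels decrease as long as the depth is zero,
so some $e_n$ has depth greater than some $\eps>0$. All later edges lie in the
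same finite orbit of $\Theta_\eps$ as $e_n$, a contradiction.

\smallskip
\emph{Step 2: the set $R_k$ of germs $\eta$ such that $(k,\eta)$ is redundant is
empty or of the form $\gm{[c_k,b_k]}$.} A finite path persists, together with the
order among finitely many edges, so $R_k$ is open. Non-redundancy is an open
condition at an edge of depth $r>0$, by persistence of its orbit under
$\Theta_\eps$ for $\eps<r$.

Now let $\eta\in R_k$ point towards $b_k$. Extend it to a parametrization
$\eta:[0,r]\to[\eta(0),b_k]$, so that the weight of $(k,\eta)$ is $r-t$. Consider
a path of larger edges from $\eta$ to $g_k\eta$. All its edges have depth at
least $r$, so the corresponding word in $\Phi$ is defined on the whole of
$\eta([0,r])$, and it agrees with $g_k$ there. Let $w(t)$ be the distance from
the image of $\eta(t)$ under a prefix of this word to the boundary of the domain
of the next letter. As $w$ is $1$-Lipschitz, $w(t)-(r-t)$ is non-decreasing. So an
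edge of the path with strictly larger weight keeps a strictly larger weight for
all $t\in(0,r]$, even if its label changes. An edge with the same weight moves
towards the end of its own half-domain, so it keeps the weight $r-t$ and its
smaller label. Hence all germs of $[\eta(0),b_k]$ belong to $R_k$.

If the open set $R_k$ is non-empty, it thus contains the only germ of depth zero,
so it is also closed. It is then the set of germs of a finite union of arcs. Let
$c_k$ be the point of this union farthest from $b_k$. The previous paragraph
gives $R_k=\gm{[c_k,b_k]}$.

\smallskip
\emph{Step 3: counting.} By Step 2, the forest is the graph of the system
$\Psi=(g_k,[m_k,c_k])$, where $c_k=b_k$ if $R_k=\emptyset$ and degenerate
segments are omitted. It is full by Step 1. Let $\Psi^\eps$ be the part of $\Psi$
lying in $\Theta_\eps$. Its orbits are finite trees. Root each of them at its
first germ for an orientation of $I$, and send each edge to its endpoint farther
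from the root. This map is injective, and by persistence it is locally given by
an isometry. So the domains of $\Psi^\eps$ can be cut into finitely many arcs
which are mapped isometrically to subarcs of $I$ with disjoint interiors. Hence
$\|\Psi^\eps\|\le|I|$, and we let $\eps$ tend to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_dyn}}

Let $\Psi$ be given by Lemma~\ref{lem_forest}. The endpoints of each edge of
$F|I$ are joined by a path in the graph of $\Psi$. By persistence and
compactness, a finite subfamily $\Psi'$ of $\Psi$ suffices for all these paths.
The orbits of $\Psi'$ are then infinite trees, and we prune it.

Each pruning step deletes exactly one edge for each deleted vertex, so
$\|\Psi'_n\|-|D_n|$ does not depend on $n$. On the other hand, $2\|\Psi'_n\|$ is
the integral over $D_n$ of the valence, which is at least $2$ on $D_{n+1}$. Thus
\[
\|\Psi'\|-|I|=\|\Psi'_n\|-|D_n|\ \ge\ |D_{n+1}|-|D_n|.
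\]
The right-hand side tends to $0$, so $\|\Psi'\|\ge|I|\ge\|\Psi\|$. It follows
that $\Psi=\Psi'$ is finite, and that $\|\Psi_n\|=|D_n|$ for all $n$.

If $U=\bigcap_n\gm{D_n}$ has empty interior, we are in the thin case. Otherwise,
since $Z$ is minimal and $\Psi$ is full, every germ of $\gm I$ is joined by a
path to the interior of $U$. By compactness these paths can be taken of bounded
length. Now $U$ meets each orbit in a subtree, so each pruning step removes the
vertices at maximal distance from $U$, as long as this distance is positive.
Hence $D_{n+1}=D_n$ for some $n$. The valence in the graph of $\Psi_n$ is then
locally constant, at least $2$, and has mean value $2$. So it is $2$ everywhere,
and we are in the surface case. \qed

\section{Surface and thin components}\label{sec_geom}

We keep the notation $Z$, $I$ and $N=G(I)$ of the previous section.

\begin{thm}\label{thm_geom}
In the surface case, there is a subtree $Y$ such that the translates of $\gm Y$
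partition $Z$ and $G_Y\actson Y$ is of Seifert type. In the thin case,
$(G,\calh)$ splits over $N$.
\end{thm}

\subsection{The suspension of a full system}

Let $(g_k,A_k)$ be a full finite system on $D\subset I$. We allow $D$ to be cut
at finitely many points which are interior to no base, so that it is an abstract
disjoint union of subarcs of $I$; this does not change the graph of the system.
The \emph{suspension} $\Sigma$ is obtained from $D$ by gluing a band
$A_k\times[0,1]$ for each $k$, with $(x,0)$ attached to $x$ and $(x,1)$ to
$g_kx$. It is connected because orbits are dense. Arcs in $D$ are
\emph{horizontal}, and the segments $\{x\}\times[0,1]$ are \emph{vertical}.
\emph{Leaves} are the classes of the equivalence relation generated by vertical
segments, and horizontal length defines a transverse measure.

\begin{lem}\label{lem_dual}
There are a subtree $Y$ with $G(Y)=N$, such that the translates of $\gm Y$
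partition $Z$, and a connected Galois covering $X\to\Sigma$ with group $G_Y/N$,
such that:
\begin{enumerate}
\item the space of leaves of $X$, with the transverse metric, is equivariantly
isometric to $Y$;
\item $\pi_1(X)$ is normally generated by loops contained in leaves.
\end{enumerate}
\end{lem}

\begin{proof}
Each $g_k$ normalizes $N$. Starting from $G/N\times D$, glue for each coset $gN$
and each $k$ a band joining $(gN,x)$ to $(gg_k\m N,g_kx)$, $x\in A_k$. This gives
a covering $W$ of $\Sigma$ with an action of $G$, and $W/G=\Sigma$. The formula
$q(gN,x)=gx$ defines an equivariant map $q:W\to T$ which is constant on leaves.

Two horizontal germs $(gN,\eta)$ and $(g'N,\eta')$ with the same image are joined
by a chain of bands. Indeed, by fullness there is a path from $\eta$ to $\eta'$
in the graph of the system. It lifts to a chain from $(gN,\eta)$ to some
$(g''N,\eta')$, and $g''N=g'N$ because $g''\eta'=g'\eta'$. By compactness, two
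horizontal arcs with the same image can therefore be cut into finitely many
subarcs which are joined in pairs by strips of parallel leaf segments.

Let $W^+$ be obtained from $W$ by gluing a disc along every loop contained in a
leaf. Any path in $W$ is homotopic to a concatenation $\gamma$ of horizontal
arcs and paths in leaves. After subdivision, $q$ maps each of these horizontal
arcs onto an edge of a triangulated finite tree. If $q\circ\gamma$ backtracks,
then $\gamma$ has a subpath $\alpha\beta\alpha'$, where $\beta$ lies in a leaf
and $\alpha,\alpha'$ are horizontal arcs with opposite images. Pushing $\beta$
successively across the strips joining $\alpha$ to $\alpha'$ shows that
$\alpha\beta\alpha'$ is homotopic in $W^+$ to a path in a leaf. This removes two
horizontal arcs. So every path is homotopic in $W^+$, with fixed endpoints, to a
path whose image does not backtrack. The transverse measure of such a path is the
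distance between the images of its endpoints, which is the least possible, and the
path lies in a leaf if these images coincide.

Let $X$ be a component of $W$ meeting $\{N\}\times D$, and let $Y=q(X)$. We have
just proved assertions 1 and 2. The set $\gm Y$ consists of the images of the
horizontal germs of $X$. By the second paragraph, distinct components of $W$ give
disjoint sets of germs, and their union is $G\gm D=Z$. As $G$ is transitive on
components, the translates of $\gm Y$ partition $Z$, and the stabilizer of $X$ is
$G_Y$. Finally, all cosets occurring in $X$ lie in the normalizer of $N$, so every
point of $X$ has stabilizer $N$. Hence $X\to\Sigma$ is Galois with group $G_Y/N$,
and $N$ fixes $Y$. Since $Y$ contains a subarc of $I$, we get $G(Y)=N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_geom} in the surface case}

Every germ of $\gm D$ lies in exactly two bases, counted with multiplicity. Cut
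$D$ at all its interior points which are interior to no base. An interior point
of $D$ is now either interior to two bases, or else is interior to one base and is
an endpoint of two others, one on each side. We call points of the second kind
\emph{singular}. It follows that $\Sigma$ is a compact foliated surface whose
boundary is the union of the vertical sides of the bands. Each singular point lies
on the boundary and emits one separatrix into the interior.

If a separatrix reaches a singular point, cut $D$ and the bands along it. This
does not change the graph of the system, and it decreases the number of singular
points. So we may assume that all separatrices are infinite. No leaf in the
interior is closed, since orbits are infinite. Thus every leaf is either a line,
or a boundary circle with half-lines attached.

Apply Lemma~\ref{lem_dual}. By the description of the leaves, $\pi_1(X)$ is
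normally generated by the compact boundary components of $X$. Collapsing each of
them to a point gives a simply connected foliated surface $\overline X$, whose
leaf space is still $Y$. The group $G_Y/N$ acts properly on $\overline X$. The
quotient is obtained from $\Sigma$ by collapsing each boundary circle whose lifts
are compact, of degree $m$ say, to a cone point of order $m\ge1$. So $G_Y/N$ is
the fundamental group of a compact $2$-orbifold with universal cover
$\overline X$. The induced foliation is arational, and $Y$ is dual to it. \qed

\subsection{Proof of Theorem \ref{thm_geom} in the thin case}

Apply Lemma~\ref{lem_dual} with $D=I$, and view the leaves of $\Sigma$ as graphs
with vertices in $I$. Let $\Lambda$ be the union of all non-trivial cyclically
reduced loops in leaves. A leaf which is not a tree deformation retracts onto its
intersection with $\Lambda$.

\smallskip
\emph{The graph $\Lambda$ is finite.} Let $E_0$ be the set of endpoints of bases.
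A germ can be carried along any loop avoiding $E_0$, and it returns to itself
after at most two turns. Since the graph of the system is a forest, every
non-trivial cyclically reduced loop meets $E_0$. Such a loop is thus a
concatenation of reduced paths which meet $E_0$ exactly at their ends. As the
complement of $E_0$ in the leaves is a forest, each of these paths is determined
by its first and last edges, so there are finitely many of them.

\smallskip
\emph{$\Sigma$ deformation retracts onto a finite graph $\Delta\supset\Lambda$.}
Pruning can be realized by collapses which keep $\Lambda$. Indeed, suppose that
$\Sigma$ has been collapsed onto the union of the suspension of $\Psi_n$ and of
finitely many vertical segments, including those of $\Lambda$. Cut the closure of
$D_n\setminus D_{n+1}$ into arcs, each contained in a base of $\Psi_n$ and with
interior disjoint from these segments and from the other bases. Each of these
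arcs is a free face of the strip lying over it. Collapsing these strips, while
keeping their vertical sides, leads to the same situation for $n+1$.

Let $E$ be the finite set consisting of $E_0$ and the vertices of $\Lambda$. Since
$\bigcap_n\gm{D_n}$ has empty interior, we can choose $n$ such that $D_n$ contains
no component of $I\setminus E$. The points of $E\cap A_k$ divide the band
$A_k\times[0,1]$ into rectangles, and after $n$ steps each rectangle has lost at
least one strip. So every maximal strip remaining in a rectangle has a vertical
side which is not a side of this rectangle. That side is a free face, and it is
not in $\Lambda$. Collapsing each such strip from that side leaves a finite graph
$\Delta\supset\Lambda$.

\smallskip
\emph{The splitting.} Let $\tilde\Delta$ and $\tilde\Lambda$ be the preimages of
$\Delta$ and $\Lambda$ in $X$. Each leaf of $X$ is a Galois covering of a leaf of
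$\Sigma$, with group its stabilizer in $G_Y/N$. So either it is a tree with
trivial stabilizer, or it deformation retracts onto the unique component of
$\tilde\Lambda$ that it contains. Collapse each component of $\tilde\Lambda$ in
$\tilde\Delta$ to a point. By Lemma~\ref{lem_dual}(2), the result is a tree $S$.
The group $G_Y$ acts on $S$ without inversion, with finitely many orbits of edges,
and with edge stabilizers equal to $N$.

By Lemma~\ref{lem_dual}(1), a subgroup of $G_Y$ fixes a point of $Y$ if and only if
it preserves a leaf of $X$, and this happens if and only if it fixes a vertex of
$S$. Now $G_Y$ has dense orbits in $\gm Y$, so it fixes no point of $Y$: the
distance to such a point would be constant on $Y$. Thus $G_Y$ has no global fixed
point in $S$.

The translates of $Y$, together with the maximal non-degenerate subtrees
containing no germ of $Z$, form a transverse covering of $T$. In its skeleton,
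each $H\in\calh$ fixes a vertex which is a point of $T$. The stabilizer of each
edge incident on $Y$ fixes a point of $Y$, hence a vertex of $S$. We can therefore
replace the vertices in the orbit of $Y$ equivariantly by copies of $S$,
attaching each incident edge at a vertex fixed by its stabilizer. Collapsing the
edges of the skeleton then gives a splitting of $(G,\calh)$ over $N$. \qed

\section{Proof of Main Theorem}\label{sec_proof}

Theorems \ref{thm_af}, \ref{thm_dyn} and \ref{thm_geom} combine as follows.

\begin{thm}\label{thm_minimal}
Let $Z$ be a minimal set and $I$ an adapted arc. Either $(G,\calh)$ splits over
$G(I)$, or $Z$ contains the germs of a stable arc and is partitioned by the
translates of $\gm Y$, where $G_Y\actson Y$ is of Seifert type or is an action on
a line with dense orbits. In the second case, $Z$ is open. \qed
\end{thm}

\begin{proof}[Proof of Main Theorem]
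Assume that conclusions 1 and 2 fail.

The germs which lie in no stable arc form a closed invariant set. If it contained
a minimal set, an adapted arc would be unstable, and $(G,\calh)$ would split over
its stabilizer by Theorem~\ref{thm_minimal}. So this set is empty. A union of
stable subtrees with a common germ is stable, so every germ lies in a unique
maximal stable subtree. These subtrees therefore form a transverse covering. We
refine it, one orbit at a time. Let $M$ be a maximal stable subtree, and let
$N=G(M)$, a normal subgroup of $G_M$.

\smallskip
\emph{Case 1: $G_M$ contains hyperbolic elements $g,h$ with distinct axes.} These
axes lie in $M$. They do not share a ray, for otherwise the commutator of $g$ and
$h$ would fix a ray, hence lie in $N$, and $h$ would preserve the axis of $g$. So
$g$ and $h^kgh^{-k}$ have disjoint axes for large $k$. They generate a free group
normalizing $N$. Moreover, $M$ contains an infinite tripod, whose stabilizer is
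$N$ by stability. Hence $(G,\calh)$ does not split over $N$.

By Theorem~\ref{thm_minimal}, every minimal set in the closed invariant set
$G\gm M$ is open. The complement of their union in $G\gm M$ is closed, invariant,
and contains no minimal set, so it is empty. Thus $G\gm M$ is partitioned
equivariantly by the germs of lines and of subtrees of Seifert type.

\smallskip
\emph{Case 2: there are no such elements.} Then $G_M$ preserves a line or a point
$L\subset M$. This is clear if $G_M$ contains a hyperbolic element. If it does
not, each element of $G_M\setminus N$ fixes exactly one point of $M$, and these
points coincide because no product is hyperbolic. Let $B$ be the union of a
component of $M\setminus L$ with its attaching point on $L$. The group $G_B$ is
contained in $G_M$ and fixes the unique germ of $B$ at this point, so $G_B=N$
acts trivially on $B$. The set $\gm M$ is partitioned by the sets $\gm B$, together
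with $\gm L$ if $L$ is a line.

\smallskip
We have obtained a transverse covering in which every member $Y$ is of Seifert
type, or is a line, or is fixed pointwise by $G_Y$. By Lemma~\ref{lem_fg}, members
of the last kind are finite trees, so they are simplicial. If $Y$ is a line, the
same lemma shows that the image of $G_Y$ in $\Isom(Y)$ is finitely generated.
Either it has dense orbits and $Y$ is axial, or it is discrete and $Y$ is
simplicial. The associated graph of actions satisfies conclusion 3.
\end{proof}

\small
\begin{thebibliography}{GLP94}

\bibitem[BF91]{BF91} M.~Bestvina and M.~Feighn. Bounding the complexity of
simplicial group actions on trees. \emph{Invent. Math.}, 103:449--469, 1991.

\bibitem[BF95]{BF95} M.~Bestvina and M.~Feighn. Stable actions of groups on real
trees. \emph{Invent. Math.}, 121:287--321, 1995.

\bibitem[Chi01]{Chi} I.~Chiswell. \emph{Introduction to $\Lambda$-trees}. World
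Scientific, 2001.

\bibitem[CM87]{CM} M.~Culler and J.~W. Morgan. Group actions on $\R$-trees.
\emph{Proc. London Math. Soc. (3)}, 55:571--604, 1987.

\bibitem[Dun98]{Dun} M.~J. Dunwoody. Folding sequences. In \emph{The Epstein
birthday schrift}, pages 139--158. Geom. Topol., Coventry, 1998.

\bibitem[Fio26]{Fio} E.~Fioravanti. $\R$-trees and accessibility over
arc-stabilisers. arXiv:2603.11116, 2026.

\bibitem[Gab97]{Gab} D.~Gaboriau. G\'en\'erateurs ind\'ependants pour les
syst\`emes d'isom\'etries de dimension un. \emph{Ann. Inst. Fourier},
47:101--122, 1997.

\bibitem[GLP94]{GLP} D.~Gaboriau, G.~Levitt, and F.~Paulin. Pseudogroups of
isometries of $\R$ and Rips' theorem on free actions on $\R$-trees.
\emph{Israel J. Math.}, 87:403--428, 1994.

\bibitem[Gui98]{Gui98} V.~Guirardel. Approximations of stable actions on
$\R$-trees. \emph{Comment. Math. Helv.}, 73:89--121, 1998.

\bibitem[Gui04]{Gui04} V.~Guirardel. Limit groups and groups acting freely on
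$\R^n$-trees. \emph{Geom. Topol.}, 8:1427--1470, 2004.

\bibitem[Gui08]{Gui08} V.~Guirardel. Actions of finitely generated groups on
$\R$-trees. \emph{Ann. Inst. Fourier}, 58:159--211, 2008. arXiv:math/0607295.

\bibitem[Ima79]{Ima} H.~Imanishi. On codimension one foliations defined by closed
one-forms with singularities. \emph{J. Math. Kyoto Univ.}, 19:285--291, 1979.

\bibitem[Lev93]{Lev} G.~Levitt. La dynamique des pseudogroupes de rotations.
\emph{Invent. Math.}, 113:633--670, 1993.

\bibitem[LP97]{LP} G.~Levitt and F.~Paulin. Geometric group actions on trees.
\emph{Amer. J. Math.}, 119:83--102, 1997.

\bibitem[LPS06]{LPS} R.~Lyons, Y.~Peres, and O.~Schramm. Minimal spanning
forests. \emph{Ann. Probab.}, 34:1665--1692, 2006.

\bibitem[RS94]{RS} E.~Rips and Z.~Sela. Structure and rigidity in hyperbolic
groups.~I. \emph{Geom. Funct. Anal.}, 4:337--371, 1994.

\bibitem[Sco73]{Scott} G.~P. Scott. Finitely generated $3$-manifold groups are
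finitely presented. \emph{J. London Math. Soc. (2)}, 6:437--440, 1973.

\bibitem[Sel97]{Sela} Z.~Sela. Acylindrical accessibility for groups.
\emph{Invent. Math.}, 129:527--565, 1997.

\bibitem[Ser77]{Serre} J.-P. Serre. \emph{Arbres, amalgames, $\mathrm{SL}_2$}.
Ast\'erisque 46, 1977.

\bibitem[Sta83]{Sta} J.~R. Stallings. Topology of finite graphs.
\emph{Invent. Math.}, 71:551--565, 1983.

\end{thebibliography}

\end{document}
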